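\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\thesubsubsection}{\thesubsection.\arabic{subsubsection}}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{obsv}[subsubsection]{Observation}
\newtheorem*{cor}{Corollary}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Coend}{\mathsf{Coend}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\kset}{\underline{k}}
\DeclareMathOperator{\Aut}{Aut}
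\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator*{\holim}{holim}

\title[Operads with the Betti numbers of configuration spaces]{Operads with the Betti numbers of configuration spaces\\ recognize iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PP$ be a topological operad with $\PP(0)=\PP(1)=*$ and simply connected components. We prove that $\PP$ satisfies May's approximation theorem for $n$-fold loop spaces, for some finite $n$, if and only if the integral homology of $\PP(k)$ is free of total rank $k!$ for every $k$. Nothing is assumed about the composition products or the actions of the symmetric groups. Apart from the contractible ones, the coherent operads of finite type in this class are exactly the same operads. We also prove that such an operad is weakly equivalent to the operad of little $n$-discs in arities at most $(n+1)/2$. In a similar range, we describe the homotopy automorphisms of the little discs in terms of the stable homotopy groups of spheres.
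\end{abstract}

\maketitle

\section*{Introduction}

An $E_n$-operad is an operad which is connected to the little $n$-discs by a chain of weak equivalences. These operads were introduced because they recognize $n$-fold loop spaces \cite{May}. For $n=1$, $2$ and $\infty$ they can be identified by an intrinsic criterion, which rests on the contractibility of certain spaces. Fiedorowicz \cite{Fiedorowicz} pointed out the lack of any such criterion for $3\leq n<\infty$.

The usual substitutes require additional structure. Berger \cite{Berger} uses a decomposition of the operad into contractible cells. Batanin \cite{Batanin} obtains $E_n$-operads by symmetrizing contractible objects indexed by pruned trees with $n$ levels. Fresse's theorem that the category of pruned trees is Koszul \cite{FresseTrees} shows that these trees also govern the homology of $E_n$-algebras over any ring. A criterion without cells is available over the rationals. Fresse and Willwacher \cite{FW} prove that, for $n\geq 3$, an operad whose rational homology is the $n$-Poisson Hopf operad is rationally an $E_n$-operad, provided that it has a suitable involution when $4$ divides $n$.

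\medskip
We work here over the integers, and our main result is a numerical characterization of the operads which recognize iterated loop spaces.

\begin{mainthm}\label{A}
Let $\PP$ be a topological operad with $\PP(0)=\PP(1)=*$. Suppose that the spaces $\PP(k)$ are simply connected, that their homology groups are finitely generated, and that $\PP(2)$ is not weakly contractible. The following conditions are equivalent:
\begin{enumerate}
\item\label{A1} for every $k$, the group $H_*(\PP(k);\ZZ)$ is free of total rank $k!$;
\item\label{A2} the operad $\PP$ is coherent (\S\ref{Fibres});
\item\label{A3} for some $n\geq 3$, there is a cellular operad $\Q$ (\S\ref{Monads}), with a weak equivalence $\Q\rightarrow\PP$ and a natural action on $n$-fold loop spaces, such that the induced map
\[
\Q X\rightarrow\Omega^n\Sigma^nX
\]
from the free $\Q$-algebra is a weak equivalence for every connected pointed CW complex $X$.
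\end{enumerate}
The integer $n$ is determined by $\PP(2)\simeq S^{n-1}$.
\end{mainthm}

We call these operads \emph{minimal of dimension $n$}, because $k!$ is a lower bound for the total Betti numbers (Lemma~\ref{Bound}). It follows from the theorem that every connected algebra over a minimal operad is an $n$-fold loop space. It also follows that $\PP(k)$, with its action of $\Sigma_k$, has the stable homotopy type of the configuration space $\Conf_k(\RR^n)$. Our second result compares the operads themselves.

\begin{mainthm}\label{B}
If $\PP$ is minimal of dimension $n$ and $2r\leq n+1$, then the truncation of $\PP$ in arities $\leq r$ is weakly equivalent to that of the operad of little $n$-discs.
\end{mainthm}

Theorem~\ref{A} involves all arities, but Theorem~\ref{B} does not: we do not prove that a minimal operad is an $E_n$-operad.

The proof of Theorem~\ref{B} works in families. Let $\Aut_r$ be the space of homotopy automorphisms of the little $n$-discs truncated in arities $\leq r$. We obtain (Theorem~\ref{C}) that
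\[
\operatorname{im}\bigl(\pi_j\Aut_{r+1}\rightarrow\pi_j\Aut_r\bigr)\cong\pi_j^s
\qquad\text{for $r\geq 2$ and $0<j<n-2r$}.
\]

\medskip
Direct obstruction theory gives none of this. In arity $k$, a morphism from the little $n$-discs to $\PP$ has to be extended over cells of dimension up to $n(k-1)-1$, and the relevant fibre already has homotopy in degree $(k-1)(n-2)+1$. We compare instead the fibres of the maps $\PP(k+1)\rightarrow\PP(k)$ with actual discs with $k$ holes. This produces an operad which maps both to the little discs and to $\PP$, and for which the first obstruction groups cancel.

The underlying idea, that a coherent operad acts on its space of binary operations by cospans, is To\"en's brane action \cite{Toen}. Our comparison operad is a strict form of the fibre product of two such actions, and we construct it directly. The cancellation comes from an identity on multilinear Lie words which also underlies the comparison of pure braids with Milnor's link invariants \cite{HL}. The filtration by arity is the one studied in \cite{GW}.

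\medskip
The article consists of a preliminary section, two parts and a postlude. Part~1 establishes the equivalence of (\ref{A1}) and (\ref{A2}) and proves Theorem~\ref{B}. The connectivity estimate on which it depends is deferred to an appendix at the end of that part. Part~2 constructs the action on loop spaces and completes the proof of Theorem~\ref{A}. The postlude treats homotopy automorphisms.

\section*{General framework}

We fix our conventions and recall the obstruction theory which we need. Spaces are compactly generated and weakly Hausdorff. We pass between spaces and simplicial sets without changing notation.

\subsubsection{Operads}\label{Operads}
The inputs of operations are indexed by finite sets, and $\PP(k)=\PP(\kset)$ with $\kset=\{1,\dots,k\}$. All operads satisfy $\PP(\emptyset)=*$. Composition with this point defines restriction maps $\PP(S)\rightarrow\PP(T)$, $x\mapsto x|_T$, for $T\subset S$. An operad is \emph{reduced} if moreover $\PP(1)=*$. An $r$-truncated operad only has components of arity $\leq r$. Weak equivalences are defined aritywise, and $[\A,\B]_r$ denotes the set of morphisms in the homotopy category of $r$-truncated operads.

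We use the Reedy model structure of \cite[\S II.8.4]{FresseBook} and its truncated versions. Put $M\A(S)=\lim_{T\subsetneq S}\A(T)$. A morphism $\A\rightarrow\B$ is a fibration when all maps $\A(S)\rightarrow M\A(S)\times_{M\B(S)}\B(S)$ are fibrations.

We say that a topological operad is \emph{fibred} if it is reduced and its restriction maps are Hurewicz fibrations. Every reduced operad is weakly equivalent to one which is fibred and Reedy fibrant. Indeed, take a Reedy fibrant simplicial replacement, and keep the operations whose restrictions to all singletons are the unit. This does not change the homotopy type, because the component of arity one is contractible. Then realize: the realization of a Kan fibration is a Hurewicz fibration \cite[Theorem 4.5.25]{FP}.

\subsubsection{Cubes}\label{Cubes}
A cube $S\mapsto Z(S)$, contravariant in $S\subset\kset$, is \emph{$c$-cartesian} if the map $Z(\kset)\rightarrow\holim_{S\subsetneq\kset}Z(S)$ is $c$-connected. A morphism of cubes $Z\rightarrow Z'$ is regarded as a cube of dimension $k+1$. It is $c$-cartesian if and only if the cube of its homotopy fibres is $c$-cartesian for every base point in $Z'(\kset)$ \cite[\S 1]{GoodwillieII}.

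For a pointed cube, the homotopy fibre of the above map is the total fibre $\tfib Z$. The functor $\tfib$ preserves fibre sequences. If the maps of $Z$ have compatible sections, then $\pi_*\tfib Z$ is the intersection of the kernels of the maps $\pi_*Z(\kset)\rightarrow\pi_*Z(\kset-i)$.

\subsubsection{Little discs and the Fulton--MacPherson operad}\label{FM}
Let $\D$ be the operad of little $n$-discs, $n\geq 3$. An element $y\in\D(S)$ is a family of embeddings $y_i:D^n\rightarrow D^n$, composed of dilations and translations, whose images have disjoint interiors.

Let $\F$ be the Fulton--MacPherson operad \cite{GJ}. It is a cofibrant model of $\D$ \cite{Salvatore}, it is fibred \cite[\S 5]{LV}, and $\F(2)=S^{n-1}$. For $k\geq 2$, the space $\F(k)$ is a compact manifold with corners on which $\Sigma_k$ acts freely, and its boundary is the space of composite operations. Its interior is a union of Fox--Neuwirth cells, indexed by pruned trees with $k$ labelled leaves. A tree with $e$ edges gives a cell of dimension $e-n-1$, and $e\leq nk$. The dimension of $\F(k)$ is thus $n(k-1)-1$.

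\begin{lemm}\label{Lifting}
Let $\A\rightarrow\B$ be a morphism of $r$-truncated operads. Suppose that, for $2\leq k\leq r$, the morphism of cubes $\A(S)\rightarrow\B(S)$, $S\subset\kset$, is $(n(k-1)-1)$-cartesian. Then $[\F,\A]_r\rightarrow[\F,\B]_r$ is surjective.
\end{lemm}

\begin{proof}
We may assume that $\A\rightarrow\B$ is a fibration between fibrant operads, and that the given class is represented by a morphism $\F\rightarrow\B$. There is nothing to choose in arities $0$ and $1$. An extension of a lift from arities $<k$ to arity $k$ is a $\Sigma_k$-equivariant diagonal in the square
\[
\xymatrix{\partial\F(k)\ar[r]\ar[d] & \A(k)\ar[d]\\
\F(k)\ar[r]\ar@{.>}[ur] & M\A(k)\times_{M\B(k)}\B(k).}
\]
The left-hand map attaches free cells of dimension $\leq n(k-1)-1$. The right-hand map is an $(n(k-1)-1)$-connected fibration. Hence the diagonal exists.
\end{proof}

\subsubsection{Free algebras}\label{Monads}
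We call an operad \emph{cellular} if it is the realization of a simplicial operad on which the symmetric groups act freely. Any operad receives a weak equivalence from a cellular one: take the product of its singular complex with the Barratt--Eccles operad.

For $\A$ cellular and $X$ a pointed CW complex, $\A X$ denotes the free $\A$-algebra on $X$, with the base point as unit \cite[\S 2]{May}. It has a natural filtration by cofibrations, with quotients
\[
F_k\A X/F_{k-1}\A X=\A(k)_+\wedge_{\Sigma_k}X^{\wedge k}.
\]

\section*{Part 1. Minimal operads and little discs}

We first determine the fibres of the restriction maps of a minimal operad (\S\ref{Minimal}). We then define the comparison operad and prove Theorem~\ref{B} (\S\ref{Comparison}), using a connectivity estimate which is established in \S\ref{Appendix}.

\subsection{Minimal operads and coherent operads}\label{Minimal}
Throughout this section $\PP$ satisfies the standing assumptions of Theorem~\ref{A}. By \S\ref{Operads} we may suppose that it is fibred.

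\subsubsection{The fibres of the restriction maps}\label{Fibres}
Let $S^\bullet=S\sqcup\{\bullet\}$ and $Y=\PP(\{1,\bullet\})$. For $x\in\PP(S)$, let $W_x$ be the fibre of $\PP(S^\bullet)\rightarrow\PP(S)$ over $x$. We have maps
\[
\partial_i,\partial_\infty:\PP(S)\times Y\rightarrow\PP(S^\bullet),\qquad
\partial_i(x,u)=x\circ_iu,\qquad \partial_\infty(x,u)=u\circ_1x,
\]
over $\PP(S)$. Here $i\in S$, and in the first formula the input $1$ of $u$ is renamed $i$. On fibres we obtain the \emph{inner maps} $\partial_i:Y\rightarrow W_x$ and the \emph{outer map} $\partial_\infty:Y\rightarrow W_x$. The fibration has a section $\partial_\infty(-,u)$, so $W_x$ is simply connected.

We say that $\PP$ is \emph{coherent} if the square
\[
\xymatrix{Y\ar[r]^{\partial_\infty}\ar[d]_{\partial_i} & W_{x'}\ar[d]^{x\circ_i-}\\
W_x\ar[r]_-{-\circ_ix'} & W_{x\circ_ix'}}
\]
is a homotopy pushout for all $x\in\PP(S)$, $i\in S$ and $x'\in\PP(T)$, including $T=\emptyset$. The notion is due to Lurie \cite[\S 3.3.1]{Lurie}; see also \cite{Toen}. We only use it in this explicit form.

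\begin{lemm}\label{Wedge}
The operad $\PP$ is coherent if and only if the inner maps induce an isomorphism $\bigoplus_{i\in S}\widetilde H_*(Y;\ZZ)\rightarrow\widetilde H_*(W_x;\ZZ)$ for all $S$ and all $x\in\PP(S)$.
\end{lemm}

\begin{proof}
For $T=\emptyset$, coherence gives a cofibre sequence $Y\rightarrow W_x\rightarrow W_{x|_{S-i}}$, whose second map is compatible with the inner maps $\partial_j$, $j\neq i$. The isomorphism follows by induction on the cardinality of $S$. Conversely, these isomorphisms and the Mayer--Vietoris sequence show that the map from the homotopy pushout to $W_{x\circ_ix'}$ is a homology equivalence. Both spaces are simply connected.
\end{proof}

\subsubsection{Cohomology classes of arity two}
We take coefficients in a field $\kk$. For $a\in\widetilde H^*(Y)$, let $a_{ij}$ be the pullback of $a$ along the restriction to an ordered pair of inputs $(i,j)$. Since $\PP(1)=*$, we have the following identities in $H^*(\PP(S))\otimes H^*(Y)$:
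\begin{equation}\label{Pullbacks}
\partial_i^*a_{i\bullet}=1\otimes a,\qquad
\partial_i^*a_{j\bullet}=a_{ji}\otimes 1\quad(j\neq i),\qquad
\partial_\infty^*a_{i\bullet}=1\otimes a.
\end{equation}
Consider the morphism of $H^*(\PP(S))$-modules
\[
\lambda:H^*(\PP(S))\otimes\Bigl(\kk\oplus\bigoplus_{i\in S}\widetilde H^*(Y)\Bigr)\rightarrow H^*(\PP(S^\bullet))
\]
which sends $1$ to $1$ and the element $a$ of the $i$th summand to $a_{i\bullet}$.

\begin{lemm}\label{Bound}
For $S\neq\emptyset$, the composite of $\lambda$ with $(\partial_i^*)_{i\in S}$ is injective. In particular, if $\widetilde H^*(Y)\neq 0$, then $\dim H^*(\PP(k))\geq k!$.
\end{lemm}

\begin{proof}
Write an element of the source as $c=c_0+\sum_ic_i$, with $c_0\in H^*(\PP(S))$ and $c_i\in H^*(\PP(S))\otimes\widetilde H^*(Y)$. By \eqref{Pullbacks}, the component of $\partial_i^*\lambda(c)$ in $H^*(\PP(S))\otimes\widetilde H^*(Y)$ is $c_i$. If all $c_i$ vanish, then $\partial_i^*\lambda(c)=c_0\otimes 1$.
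\end{proof}

\begin{prop}\label{Structure}
Conditions \textup{(\ref{A1})} and \textup{(\ref{A2})} of Theorem~\ref{A} are equivalent. When they hold:
\begin{enumerate}
\item[(a)] we have $Y\simeq S^{n-1}$ for some $n\geq 3$;
\item[(b)] the space $W_x$ is weakly equivalent to the wedge of its inner spheres, and the class of the outer sphere in $H_{n-1}(W_x;\ZZ)$ is the sum of the classes of the inner spheres;
\item[(c)] in positive arities, the operad $H_*(\PP;\ZZ)$ is generated by $H_*(\PP(2);\ZZ)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (\ref{A1}). Then $Y$ is a simply connected homology sphere, which gives (a). Let $\omega$ be its fundamental cohomology class. Over any field, $\lambda$ is injective between spaces of the same dimension. Hence $H^*(\PP(S^\bullet))$ is free over $H^*(\PP(S))$ on $1$ and the $\omega_{i\bullet}$. By the Eilenberg--Moore spectral sequence, these classes restrict to a basis of $H^*(W_x)$. By \eqref{Pullbacks}, the inner spheres are dual to the $\omega_{i\bullet}$, and each $\omega_{i\bullet}$ takes the value $1$ on the outer sphere. As this holds over every field, we obtain (b), and $\PP$ is coherent by Lemma~\ref{Wedge}.

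Moreover, $(\partial_i^*)_i$ is injective over every field by Lemma~\ref{Bound}. The maps $\partial_i$ are therefore jointly surjective in integral homology, and (c) follows by induction.

Assume (\ref{A2}), and work over any field. By Lemma~\ref{Wedge} and the Leray--Hirsch theorem, $\lambda$ is bijective, so $(\partial_i^*)_i$ is injective. Take $S=\{1,2\}$ and nonzero homogeneous classes $a,b\in\widetilde H^*(Y)$. The class
\[
(a_{1\bullet}-a_{12})(b_{2\bullet}-b_{21})
\]
is zero, since $\partial_2^*$ kills its first factor and $\partial_1^*$ kills its second factor. Apply $\partial_\infty^*$ and take the component in $\widetilde H^*(\PP(2))\otimes\widetilde H^*(Y)$. We find
\[
a_{12}\otimes b=\pm\,b_{21}\otimes a.
\]
Thus $a$ and $b$ are proportional, and $\dim\widetilde H^*(Y)\leq 1$ over every field. The groups $\widetilde H_q(Y;\ZZ)$ are finitely generated and not all zero, so their sum is $\ZZ$. The bijectivity of $\lambda$ now gives $\dim H^*(\PP(k))=k!$ over every field, which is (\ref{A1}).
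\end{proof}

\subsection{The comparison operad}\label{Comparison}
From now on $\PP$ is a fibred operad which satisfies (\ref{A1}), with $Y\simeq S^{n-1}$. We fix a finite CW complex $K$ and a map $\theta:K\times S^{n-1}\rightarrow Y$ such that each $\theta(\kappa,-)$ is a weak equivalence. The case where $K$ is a point suffices for Theorems~\ref{A} and~\ref{B}.

\subsubsection{Definition}\label{DefI}
For $y\in\D(S)$, let $U_y\subset D^n$ be the complement of the interiors of the little discs. A vertex of the simplicial set $\I_K(S)$ is a triple
\[
y\in\D(S),\qquad x:K\rightarrow\PP(S),\qquad \phi:K\times U_y\rightarrow\PP(S^\bullet),
\]
where $\phi$ lies over $x$ and satisfies
\begin{equation}\label{Boundary}
\phi(y_i(s))=x\circ_i\theta(s),\qquad \phi(s)=\theta(s)\circ_1x\qquad(s\in S^{n-1},\ i\in S).
\end{equation}
Here and below we omit the variable $\kappa\in K$. A $q$-simplex is a continuous family of such triples parametrized by $\Delta^q$.

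The space $U_{y\circ_iy'}$ is the union of the closed subspaces $U_y$ and $y_i(U_{y'})$, which meet in the sphere $y_i(S^{n-1})$. We put $(y,x,\phi)\circ_i(y',x',\phi')=(y\circ_iy',x\circ_ix',\phi'')$, where
\[
\phi''(z)=\phi(z)\circ_ix'\quad(z\in U_y),\qquad
\phi''(y_i(z))=x\circ_i\phi'(z)\quad(z\in U_{y'}).
\]
The two formulas agree on the common sphere, because
\begin{equation}\label{Assoc}
(x\circ_i\theta(s))\circ_ix'=x\circ_i(\theta(s)\circ_1x').
\end{equation}
Conditions \eqref{Boundary} for $\phi''$ and the operad axioms follow from the axioms of $\PP$. The unit is $(\mathrm{id},1,\theta)$, and $\I_K(\emptyset)$ is a point. Note the effect of forgetting an input $i$: the $i$th hole is filled, and on it the new map is constant, with value $x$ in which $i$ is renamed $\bullet$.

We obtain an operad $\I_K=\I_K(\PP,\theta)$, with morphisms
\[
\D\leftarrow\I_K\rightarrow\PP^K,
\]
where $\PP^K(S)=\Map(K,\PP(S))$. A subcomplex $L\subset K$ gives a morphism $\I_K\rightarrow\I_L$, and $\I_\emptyset=\D$. We write $\I$ when $K$ is a point.

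Let $\D^\circ(S)\subset\D(S)$ consist of the configurations whose closed discs are pairwise disjoint and lie in the interior of $D^n$. Let $\I_K^\circ(S)$ be its preimage.

\begin{obsv}\label{Separated}
The inclusions $\I_K^\circ(S)\subset\I_K(S)$ and $\D^\circ(S)\subset\D(S)$ are weak equivalences, and $\I_K^\circ(S)\rightarrow\D^\circ(S)$ is a Kan fibration.
\end{obsv}

\begin{proof}
For $1/2\leq t\leq 1$, let $\sigma_t\in\I_K(1)$ be given by the concentric disc of radius $t$ and the map $\phi(z)=\theta(z/|z|)$. Composition with $\sigma_t$ at the output and at all inputs preserves $\I_K^\circ(S)$, and deforms $\I_K(S)$ into it. The case $K=\emptyset$ gives the statement for $\D$. Over $\D^\circ(S)$, the manifolds $U_y$ with their parametrized boundaries form a fibre bundle. The last assertion follows, since $\PP(S^\bullet)\rightarrow\PP(S)$ is a fibration.
\end{proof}

The main step of the article is the following estimate, which is proved in \S\ref{Appendix}.

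\begin{lemm}\label{Key}
Let $k\geq 2$, and suppose that $K$ is obtained from $L$ by attaching cells of dimension $\leq j$. Then the morphism of cubes $\I_K(S)\rightarrow\I_L(S)$, $S\subset\kset$, is $(k(n-2)-j)$-cartesian.
\end{lemm}

The inequality $n(k-1)-1\leq k(n-2)-j$ is equivalent to $2k+j\leq n+1$. Lemma~\ref{Lifting} therefore gives:

\begin{prop}\label{Sections}
In the situation of Lemma~\ref{Key}, the map $[\F,\I_K]_r\rightarrow[\F,\I_L]_r$ is surjective whenever $2r+j\leq n+1$.\qed
\end{prop}

It remains to identify the morphisms obtained in this way in arity two.

\begin{lemm}\label{ArityTwo}
Let $r\geq 2$, and let $s\in[\F,\I_K]_r$ project to an equivalence in $[\F,\D]_r$. Let $f\in[\F,\PP^K]_r$ be its other projection. Then the component $K\times\F(2)\rightarrow\PP(2)$ of $f$ is homotopic to $\theta\circ(\mathrm{id}\times g)$, for a homotopy equivalence $g:\F(2)\rightarrow S^{n-1}$.
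\end{lemm}

\begin{proof}
Let $J$ be the simplicial set of pairs $(a,z)$ with $a=(y,1,\phi)\in\I_K(1)$ and $z\in U_y$. Evaluation of $\phi$ at $z$ defines a map $J\rightarrow Y^K$. By the description of restrictions in \S\ref{DefI}, the projection $\I_K(2)\rightarrow\PP(2)^K$ is the composite
\[
\I_K(2)\rightarrow J\rightarrow Y^K,
\]
where the first map forgets the second input and takes for $z$ the centre of the second disc.

The map $J\rightarrow\I_K(1)\times S^{n-1}$ which records $a$ and the direction from the centre of the little disc to $z$ is a weak equivalence. Indeed, the deformation of Observation~\ref{Separated} lifts to $J$ by $z\mapsto tz$, and over $\D^\circ(1)$ the space $U_y$ is an annulus.

Now consider the composite $\F(2)\rightarrow J\rightarrow\I_K(1)\times S^{n-1}$. Its first coordinate factors through $\F(1)=*$, and so is homotopic to the constant map at the unit. Its second coordinate is an equivalence $g:\F(2)\rightarrow\D(2)\rightarrow S^{n-1}$. Over the unit we have $U_y=S^{n-1}$, and the evaluation map is $\theta$.
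\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume $r\geq 2$. Choose a weak equivalence $\theta:S^{n-1}\rightarrow Y$. By Proposition~\ref{Sections}, with $K$ a point and $L$ empty, the equivalence $\F\simeq\D$ lifts to a class in $[\F,\I]_r$. The resulting class $f\in[\F,\PP]_r$ is an equivalence in arity two by Lemma~\ref{ArityTwo}. By Proposition~\ref{Structure}(c), it is surjective in homology in every arity $k\leq r$. Source and target have free homology of rank $k!$, and both are simply connected. Hence $f$ is an equivalence.
\end{proof}

\subsection{Appendix: the connectivity of the comparison operad}\label{Appendix}
We prove Lemma~\ref{Key}. Put $m=n-2$. Since $\D(k)$ is connected, we may fix $y\in\D^\circ(k)$ and work with the fibres over the points $y|_S$. We take very small discs centred on a horizontal axis, and write $U_S=U_{y|_S}$. Let $e_i\subset U_y$ be the segment from the north pole of $D^n$ to the north pole of the $i$th little disc.

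For a single weak equivalence $\theta:S^{n-1}\rightarrow Y$, let $Z(S)$ be the fibre of $\I(S)$ over $y|_S$. It is the space of pairs $(x,\phi)$, where $x\in\PP(S)$ and $\phi:U_S\rightarrow W_x$ satisfies \eqref{Boundary}. We will show:

\begin{lemm}\label{Pointwise}
For $k\geq 2$, the cube $Z$ is $km$-cartesian.
\end{lemm}

This implies Lemma~\ref{Key}. As $\kappa$ varies, the spaces $Z(S)$ form fibrations $\mathcal Z(S)\rightarrow K$, and the fibre of $\I_K(S)$ over $y|_S$ is the space of sections $\Gamma_K\mathcal Z(S)$. Let $\mathcal M\rightarrow K$ be the fibrewise homotopy limit of the $\mathcal Z(S)$, $S\subsetneq\kset$. The map $\mathcal Z(\kset)\rightarrow\mathcal M$ is $km$-connected. By obstruction theory, the map
\[
\Gamma_K\mathcal Z(\kset)\rightarrow\Gamma_K\mathcal M\times_{\Gamma_L\mathcal M}\Gamma_L\mathcal Z(\kset)
\]
is then $(km-j)$-connected, as required.

\subsubsection{Choice of a base point}
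Let $G_S\subset U_S$ be the union of the boundary spheres and of the segments $e_i$, $i\in S$. Up to homotopy, $U_S$ is obtained from $G_S$ by attaching one $n$-cell, along the difference between the outer sphere and the sum of the inner spheres. The space $Z(\kset)$ is not empty: we can define $\phi$ on the segments because $W_x$ is connected, and on the $n$-cell by Proposition~\ref{Structure}(b).

The space $Z(\{i\})$ is the loop space of $\Map(S^{n-1},Y)$ at $\theta$. Given $(x,\phi)\in Z(\kset)$ and such a loop $\theta_t$, we can insert the map $x\circ_i\theta_t$ in a collar of the $i$th sphere. This multiplies the image of $(x,\phi)$ in $\pi_0Z(\{i\})$ by the class of the loop, and does not change its other images. Therefore $\pi_0Z(\kset)\rightarrow\prod_i\pi_0Z(\{i\})$ is surjective.

We argue by induction on $k$. Filtering the subsets $S$ by cardinality, we see from the cases $2,\dots,k-1$ of Lemma~\ref{Pointwise} that the map
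\[
\holim_{S\subsetneq\kset}Z(S)\rightarrow\prod_iZ(\{i\})
\]
has nonempty connected homotopy fibres. Every component of the homotopy limit thus meets the image of $Z(\kset)$. It suffices to fix a point $(x,\phi)\in Z(\kset)$, which makes $Z$ a pointed cube, and to prove that $\tfib Z$ is $(km-1)$-connected.

Put $W(S)=W_{x|_S}$. By Proposition~\ref{Structure}(b), the map $\phi$ gives a weak equivalence of cubes $U_S\rightarrow W(S)$. Hence $W$ is equivalent to the cube of wedges $\bigvee_{i\in S}S^{m+1}$ and collapse maps, which has compatible sections. Let $V=\bigvee_{i=1}^kS^{m+1}$, let $\iota_i\in\pi_{m+1}V$ be the class of the $i$th sphere, and let $d_i:V\rightarrow V$ collapse this sphere. We set
\[
\Lambda_t=\bigcap_{l}\ker\pi_t(d_l),\qquad
\Lambda^i_t=\bigcap_{l\neq i}\ker\pi_t(d_l).
\]
Then $\pi_t\tfib W=\Lambda_t$.

\subsubsection{The contribution of the segments}
Let $A(S)$ be the space of pairs $(x',\gamma)$, where $x'\in\PP(S)$ and $\gamma:G_S\rightarrow W_{x'}$ satisfies \eqref{Boundary}. Thus $\gamma$ amounts to paths $\gamma_i$, $i\in S$, with prescribed endpoints. The fibre of $A(S)\rightarrow\PP(S)$ is
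\[
R(S)\simeq\prod_{i\in S}\Omega W(S).
\]
The $i$th factor of the cube $R$ is a point when $i\notin S$, so that
\[
\pi_q\tfib R=\bigoplus_{i=1}^k\Lambda^i_{q+1}.
\]

We define a third cube $B$. If $k\notin S$, put $B(S)=\PP(S)$. If $k\in S$, regard $x'\in\PP(S)$ as a point of $W_{x'|_{S-k}}$ by renaming $k$ as $\bullet$. Let $B(S)$ be the space of pairs $(x',\bar\gamma)$, where $\bar\gamma$ is a path in $W_{x'|_{S-k}}$ from the north pole of the outer sphere to $x'$. Forgetting the input $k$ along the path $\gamma_k$ defines a morphism of cubes $A\rightarrow B$ over $\PP$.

For $k\in S$, the map $B(S)\rightarrow B(S-k)$ is a fibration whose fibres are spaces of paths with fixed origin. It is a weak equivalence, and so $\tfib B$ is weakly contractible. The fibre $R'(S)$ of $B(S)\rightarrow\PP(S)$ is equivalent to $\Omega W(S-k)$ if $k\in S$, and is a point otherwise. It follows that $\tfib A$ is the homotopy fibre of $\tfib R\rightarrow\tfib R'$.

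On homotopy groups, this last map is the projection onto $\Lambda^k_{q+1}$ followed by $d_k$. It is surjective. We conclude that $\tfib A$ is connected, and that $R\rightarrow A$ induces isomorphisms
\begin{equation}\label{PiA}
\bigoplus_{i<k}\Lambda^i_{q+1}\oplus\Lambda_{q+1}\xrightarrow{\cong}\pi_q\tfib A,
\end{equation}
where $\Lambda_{q+1}\subset\Lambda^k_{q+1}$ occupies the $k$th place.

\subsubsection{The contribution of the top cell}
Restriction to $G_S$ defines a fibration $Z(S)\rightarrow A(S)$. We may suppose that $\phi$ is constant on a small ball in $U_y-G_{\kset}$. By modifying $\phi$ in this ball, we identify the cube of fibres with $\Omega^nW$. We get a fibre sequence
\[
\Omega^n\tfib W\rightarrow\tfib Z\rightarrow\tfib A.
\]
Its connecting map can be computed at the vertex $S=\kset$, because $\pi_*\tfib W$ injects into $\pi_*V$.

In the attaching map of the $n$-cell, the $i$th inner sphere is joined to the base point by $\gamma_i$. Varying $\gamma_i$ by a class $\ell\in\pi_q\Omega V$ therefore changes the attaching map by the image of $\ell$ under the connecting map of the evaluation fibration $\Map(S^{m+1},V)\rightarrow V$ at $\iota_i$. This image is the Whitehead product $\pm[\ell,\iota_i]$ \cite{Whitehead}. Under \eqref{PiA}, our connecting map is thus
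\[
\delta_q:\bigoplus_{i<k}\Lambda^i_{q+1}\oplus\Lambda_{q+1}\rightarrow\Lambda_{q+m+1},\qquad
\delta_q(\ell_1,\dots,\ell_k)=\sum_{i=1}^k\pm[\ell_i,\iota_i].
\]
By the long exact sequence, the next statement completes the proof of Lemma~\ref{Pointwise}.

\begin{lemm}
The map $\delta_q$ is bijective for $1\leq q<km$ and surjective for $q=km$.
\end{lemm}

\begin{proof}
By Hilton's theorem \cite{Hilton}, the group $\pi_tV$ is the direct sum of the groups $w\circ\pi_t(S^{|w|m+1})$, where $w$ runs over the basic Whitehead products in $\iota_1,\dots,\iota_k$ and $|w|$ is the length of $w$. The subgroup $\Lambda_t$ is the sum over the products which contain every letter. The subgroup $\Lambda^i_t$ is the sum over those which contain every letter other than $\iota_i$.

Any Whitehead product which contains $\iota_k$ is, by graded symmetry and the Jacobi identity, an integral combination of products
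\[
[\cdots[[\iota_k,\iota_{i_1}],\iota_{i_2}]\cdots,\iota_i]
\]
in the same letters. This has two consequences.
\begin{enumerate}
\item[(i)] The group $\Lambda_{km+1}$ is spanned by the $[w,\iota_i]$, where $i<k$ and $w$ is a basic product containing each letter other than $\iota_i$ once and not containing $\iota_i$. There are $(k-1)(k-2)!$ of these elements. The group is free of rank $(k-1)!$, so they form a basis.
\item[(ii)] Every Whitehead product of length $k+1$ which contains all the letters lies in the image of $\delta_{km}$. Indeed, it is a combination of products $[\ell,\iota_i]$ in which $\ell$ contains $\iota_k$ and all letters other than $\iota_i$.
\end{enumerate}

Put $N=(k-1)m$, so that $km=N+m\leq 2N$. Suppose first that $q<km$. Then $\Lambda_{q+1}=0$. Only the products $w$ of (i) contribute to the groups $\Lambda^i_{q+1}$, $i<k$, and only products of length $k$ contribute to $\Lambda_{q+m+1}$. By Freudenthal's theorem, the group $\pi_{q+1}(S^{N+1})$ is stable and consists of suspensions. For $\beta$ in this group, we therefore have
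\begin{equation}\label{BB}
[w\circ\beta,\iota_i]=\pm[w,\iota_i]\circ\Sigma^m\beta.
\end{equation}
Composition with a suspension is additive, so that $\Lambda_{q+m+1}=\Lambda_{km+1}\otimes\pi^s_{q-N}$. The bijectivity of $\delta_q$ now follows from (i).

Suppose that $q=km$. The target is the sum of $\Lambda_{km+1}\otimes\pi^s_m$ and of a free group on basic products of length $k+1$. The second summand is in the image by (ii). For the first summand, note that $\pi_{q+1}(S^{N+1})\rightarrow\pi^s_m$ is still surjective. If $k\geq 3$, then every $\beta$ is a suspension and \eqref{BB} holds. If $k=2$, then $w=\iota_2$ and $i=1$. In this case the Barcus--Barratt formula \cite[Corollary 7.4]{BB} says that the two sides of \eqref{BB} differ by $\pm H(\beta)[\iota_2,[\iota_2,\iota_1]]$, where $H(\beta)$ is the Hopf invariant. This term is in the image by (ii). In both cases (i) shows that the image contains the first summand.
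\end{proof}

\section*{Part 2. Minimal operads and iterated loop spaces}

We construct an action of a minimal operad on $n$-fold loop spaces in all arities (\S\ref{Action}), and then prove the approximation theorem (\S\ref{Approximation}). The comparison with the little discs is now needed in arity two only, where it is available for every $n\geq 3$.

\subsection{The action on iterated loop spaces}\label{Action}
We keep a fibred minimal operad $\PP$ and a weak equivalence $\theta:S^{n-1}\rightarrow Y$. Put $S^n=D^n/S^{n-1}$. The operad
\[
\Coend(S)=\Map_*\Bigl(S^n,\bigvee_{i\in S}S^n\Bigr)
\]
acts naturally on $n$-fold loop spaces. The usual action of the little discs comes from the morphism $\D\rightarrow\Coend$ which collapses $U_y$ to a point. We imitate this collapse, with $W_x$ in place of $U_y$.

\subsubsection{The collapse operad}
For $x\in\PP(S)$, let $C_x$ be obtained from $W_x$ by attaching a disc $D^n$ along $s\mapsto x\circ_i\theta(s)$, for each $i\in S$. By Proposition~\ref{Structure}(b), this space is weakly contractible. It is the fibre over $x$ of the pushout $C(S)$ of
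\[
\PP(S^\bullet)\leftarrow\PP(S)\times S\times S^{n-1}\rightarrow\PP(S)\times S\times D^n.
\]
The map $C(S)\rightarrow\PP(S)$ is a Hurewicz fibration, as a pushout of Hurewicz fibrations along a closed fibrewise cofibration \cite[\S 1]{Clapp}.

Let $\Q_0(S)$ be the space of pairs $(x,\psi)$, where $x\in\PP(S)$ and $\psi:D^n\rightarrow C_x$ satisfies $\psi(s)=\theta(s)\circ_1x$ for $s\in S^{n-1}$. The projection $\Q_0(S)\rightarrow\PP(S)$ is a fibration with weakly contractible fibres.

Let $x\in\PP(S)$, $i\in S$ and $a'=(x',\psi')\in\Q_0(T)$. We define two maps
\[
\rho_{x,i}:C_{x'}\rightarrow C_{x\circ_ix'},\qquad \tau_{i,a'}:C_x\rightarrow C_{x\circ_ix'}.
\]
The first is $w\mapsto x\circ_iw$ on $W_{x'}$ and the identity on the attached discs. The second is $w\mapsto w\circ_ix'$ on $W_x$, the identity on the discs of index $l\neq i$, and $\rho_{x,i}\psi'$ on the disc of index $i$. It is well defined by \eqref{Assoc}. We put
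\[
(x,\psi)\circ_ia'=(x\circ_ix',\tau_{i,a'}\psi).
\]

The associativity of $\PP$ shows that the maps $\rho$ and $\tau$ commute with each other. It follows that $\tau_{l,a''}\tau_{i,a'}=\tau_{i,a'\circ_la''}$ for $l\in T$, and that $\tau_{l,a''}\tau_{i,a'}=\tau_{i,a'}\tau_{l,a''}$ for $l\in S-i$. These are the associativity axioms for $\Q_0$. The unit is the characteristic map of the disc of $C_1$, and $\Q_0(\emptyset)$ is a point.

Collapsing $W_x$ turns $\psi$ into a pointed map $S^n\rightarrow C_x/W_x=\bigvee_{i\in S}S^n$. The maps $\rho$ and $\tau$ preserve the subspaces $W$. We have thus constructed morphisms of operads
\[
\PP\xleftarrow{\sim}\Q_0\rightarrow\Coend.
\]

\begin{lemm}\label{Bracket}
The groups $H_*(\Q_0(2);\ZZ)$ and $H_*(\D(2);\ZZ)$ have the same image in $H_*(\Coend(2);\ZZ)$.
\end{lemm}

\begin{proof}
Given $(y,x,\phi)\in\I(2)$, extend $\phi$ to a map $\psi:D^n\rightarrow C_x$ by sending the $i$th little disc to the $i$th attached disc through $y_i^{-1}$. We obtain a commutative square
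\[
\xymatrix{\I(2)\ar[r]\ar[d] & \Q_0(2)\ar[d]\\ \D(2)\ar[r] & \Coend(2).}
\]
Since $n\geq 3$, Proposition~\ref{Sections} and Lemma~\ref{ArityTwo} apply with $r=2$. They give a homotopy class $\F(2)\rightarrow\I(2)$ whose composites to $\D(2)$ and to $\Q_0(2)\simeq\PP(2)$ are equivalences.
\end{proof}

\subsubsection{The approximation map}
Let $\Q\rightarrow\Q_0$ be a cellular replacement. (If $\PP$ was obtained from a given operad by the replacement of \S\ref{Operads}, we first pull the fibration $\Q_0\rightarrow\PP$ back to the realized singular complex of the given operad, so that $\Q$ maps to the latter.) The operad $\Q$ acts naturally on $n$-fold loop spaces. The unit $X\rightarrow\Omega^n\Sigma^nX$ therefore extends to a morphism of $\Q$-algebras
\[
\alpha:\Q X\rightarrow\Omega^n\Sigma^nX.
\]
It is a morphism of monads, by the formal argument of \cite[Theorem 5.2]{May}.

\subsection{The approximation theorem}\label{Approximation}
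The map $\alpha$ has no reason to respect filtrations by word length. We use instead the Taylor towers of Goodwillie \cite{GoodwillieIII}, which every natural transformation respects. We write $P_k\Phi$ for the $k$-excisive approximation of a functor $\Phi$ from pointed spaces to spectra, and $\Phi^{(k)}$ for its $k$th derivative. The fibre of $P_k\Phi(X)\rightarrow P_{k-1}\Phi(X)$ is $(\Phi^{(k)}\wedge X^{\wedge k})_{h\Sigma_k}$.

\begin{obsv}\label{Tower}
Let $\A$ be a cellular operad and $\Phi(X)=\Sigma^\infty\A X$. Then $\Phi^{(k)}\simeq\Sigma^\infty\A(k)_+$. If $X$ is $(c-1)$-connected with $c\geq 1$, then the fibre of $\Phi(X)\rightarrow P_k\Phi(X)$ has no homotopy in degrees $<(k+1)c$.
\end{obsv}

\begin{proof}
The filtration quotients of \S\ref{Monads} give homogeneous functors, so $\Sigma^\infty F_k\A$ is $k$-excisive. The cofibre of $\Sigma^\infty F_k\A X\rightarrow\Phi(X)$ has no homotopy in degrees $<(k+1)c$. By \cite[Proposition 1.6]{GoodwillieIII}, the composite $\Sigma^\infty F_k\A\rightarrow\Phi\rightarrow P_k\Phi$ is an equivalence. Both assertions follow.
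\end{proof}

By May's approximation theorem \cite[Theorem 2.7]{May}, the functor $\Psi(X)=\Sigma^\infty\Omega^n\Sigma^nX$ agrees with $\Sigma^\infty\D X$ on connected spaces. It satisfies the same estimate, and $\Psi^{(k)}\simeq\Sigma^\infty\D(k)_+$.

\begin{thm}\label{ApproximationTheorem}
The map $\alpha:\Q X\rightarrow\Omega^n\Sigma^nX$ is a weak equivalence for every connected pointed CW complex $X$.
\end{thm}

\begin{proof}
Put $\Phi(X)=\Sigma^\infty\Q X$. We first show that the equivariant map $\alpha^{(k)}:\Phi^{(k)}\rightarrow\Psi^{(k)}$ is an equivalence. This can be checked in integral homology, without regard to the action of $\Sigma_k$.

Let $X$ be a wedge of $k$ spheres $S^c$, with $c>(k-1)(n-1)$ and $c\geq 2$. Let $u_1,\dots,u_k$ be their fundamental classes, and let $d_i:X\rightarrow X$ collapse the $i$th sphere. The idempotent $\prod_i(1-d_{i*})$ acts naturally on the homology of any functor of $X$. Its image, which we denote by $\cross H_*$, is the homology of the $k$th cross effect. That cross effect vanishes on $P_{k-1}$. By Observation~\ref{Tower} we therefore have, for $q<c$,
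\begin{align*}
\cross H_{kc+q}(\Q X)&=H_q(\Phi^{(k)})=H_q(\Q(k)),\\
\cross H_{kc+q}(\Omega^n\Sigma^nX)&=H_q(\Psi^{(k)})=H_q(\D(k)),
\end{align*}
and $\alpha_*$ corresponds to $\alpha^{(k)}_*$. The homology of $\Q(k)$ and of $\D(k)$ vanishes in degrees $\geq c$.

The filtration of $\D X$ shows that the group in the second line consists of the classes $v(u_1,\dots,u_k)$ with $v\in H_q(\D(k))$. The image of $\alpha_*$ in $H_*(\Omega^n\Sigma^nX)$ contains the $u_i$, and is stable under the operations of $H_*(\Q(2))$. By Lemma~\ref{Bracket}, it is stable under those of $H_*(\D(2))$. These generate $H_*(\D)$, by \cite{Cohen} or by Proposition~\ref{Structure}(c) applied to $\F$. The image thus contains all classes $v(u_1,\dots,u_k)$. Applying the idempotent, we find that $\alpha^{(k)}_*$ is surjective. Its source and target are free of rank $k!$, so it is bijective.

It follows that $P_k\Phi\rightarrow P_k\Psi$ is an equivalence for every $k$. Both towers converge on connected spaces, so $\alpha$ is a homology equivalence for every connected $X$. Its source and target are connected $H$-spaces, and hence it is a weak equivalence.
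\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{Structure} gives the equivalence of (\ref{A1}) and (\ref{A2}). Theorem~\ref{ApproximationTheorem} shows that (\ref{A1}) implies (\ref{A3}). If (\ref{A3}) holds, then $\Sigma^\infty\Q X$ and $\Psi$ have the same derivatives. Observation~\ref{Tower} then gives $H_*(\PP(k);\ZZ)\cong H_*(\D(k);\ZZ)$, which is free of total rank $k!$.
\end{proof}

\begin{cor}
Let $\PP$ be a minimal operad of dimension $n$.
\begin{enumerate}
\item Every connected well-pointed $\PP$-algebra is weakly equivalent, as a $\Q$-algebra, to $\Omega^nZ$ for an $n$-connected space $Z$, which is unique up to weak equivalence.
\item For every $k$, there is an equivalence $\Sigma^\infty\PP(k)_+\simeq\Sigma^\infty\Conf_k(\RR^n)_+$ of spectra with an action of $\Sigma_k$.
\end{enumerate}
\end{cor}

\begin{proof}
For the first assertion, the proof of \cite[Theorem 13.1]{May} applies with Theorem~\ref{ApproximationTheorem} in place of the approximation theorem for little cubes. It gives weak equivalences
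\[
X\leftarrow B(\Q,\Q,X)\rightarrow B(\Omega^n\Sigma^n,\Q,X)\rightarrow\Omega^nB(\Sigma^n,\Q,X)
\]
for a connected algebra $X$, and a weak equivalence $B(\Sigma^n,\Q,\Omega^nZ)\rightarrow Z$ for $n$-connected $Z$. The equivalence of the second assertion is $\alpha^{(k)}$.
\end{proof}

\section*{Postlude: applications to homotopy automorphisms}

Let $\E$ be a fibred and Reedy fibrant replacement of $\F$. For $r\geq 2$, the space $\Aut_r$ of weak equivalences of $r$-truncated operads $\F\rightarrow\E$ is a model for the grouplike monoid of homotopy automorphisms of the truncated little $n$-discs operad. A homotopy class of maps $K\rightarrow\Aut_r$ is the same as a class in $[\F,\E^K]_r$ which is an equivalence at each point of $K$.

Let $G(n)$ be the monoid of self-equivalences of $S^{n-1}$. Taking the component of arity two and forgetting its equivariance defines a map $\Aut_r\rightarrow G(n)$.

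\begin{mainthm}\label{C}
Let $n\geq 3$, $r\geq 2$ and $j\geq 0$.
\begin{enumerate}
\item If $2r+j\leq n+1$, then $\pi_j\Aut_r\rightarrow\pi_jG(n)$ is surjective.
\item If $2r+j\leq n$, then the kernel of $\pi_j\Aut_{r+1}\rightarrow\pi_jG(n)$ maps trivially to $\pi_j\Aut_r$.
\end{enumerate}
Consequently, if $2r+j<n$, then the image of $\pi_j\Aut_{r+1}\rightarrow\pi_j\Aut_r$ is $\{\pm 1\}$ for $j=0$, and is the stable stem $\pi^s_j$ for $j>0$.
\end{mainthm}

\begin{proof}
Represent an element of $\pi_jG(n)$ by $\theta:S^j\times S^{n-1}\rightarrow\E(2)$. Proposition~\ref{Sections}, with $K=S^j$ and $L=\emptyset$, gives a class $f\in[\F,\E^K]_r$. By Lemma~\ref{ArityTwo} it is $\theta\circ(\mathrm{id}\times g)$ in arity two. As in the proof of Theorem~\ref{B}, it is a family of equivalences. Composing with the inverse of its value at the base point of $S^j$ proves (1).

Now let $f:\F\rightarrow\E^{S^j}$ be a morphism of $(r+1)$-truncated operads which represents an element of the kernel. Its component of arity two extends to a map $\theta:D^{j+1}\times S^{n-1}\rightarrow\E(2)$. The formula $(y,x,\phi)\mapsto(y,fx,f\phi)$ defines a morphism of $r$-truncated operads
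\[
f_*:\I(\F,\mathrm{id})\rightarrow\I_{S^j}(\E,\theta).
\]
The proof of Theorem~\ref{B}, applied to $\F$, gives a class $s\in[\F,\I(\F,\mathrm{id})]_r$ whose projection $e\in[\F,\F]_r$ is invertible. Since $2r+j+1\leq n+1$, Proposition~\ref{Sections} lifts $f_*s$ to $\I_{D^{j+1}}(\E,\theta)$. The class $fe\in[\F,\E^{S^j}]_r$ therefore lifts to $\E^{D^{j+1}}$, and so does $f$. This proves (2).

If $2r+j<n$, then (1) applies to $r+1$, and together with (2) it identifies the image with $\pi_jG(n)$. Finally $\pi_0G(n)=\{\pm 1\}$, and $\pi_jG(n)=\pi^s_j$ for $0<j\leq n-3$.
\end{proof}

The orthogonal group acts on the untruncated operad $\F$, and the composite $\pi_jO(n)\rightarrow\pi_jG(n)$ is the $J$-homomorphism. We deduce:

\begin{cor}
For $r\geq 2$ and $0<j\leq n-2r$, the kernel of $\pi_jO(n)\rightarrow\pi_j\Aut_r$ is exactly the kernel of the stable $J$-homomorphism.\qed
\end{cor}

\end{document}
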